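\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,times,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}{Conjecture}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[subsection]
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\diff}{\,\mathrm{d}}
\newcommand{\cL}{\mathcal L}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cI}{\mathcal I}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}

\title{The Gaussian Law for Pair Correlation Sums of Zeros of Automorphic $L$-functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
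\begin{abstract}
Basak, Castillo and Zaharescu conjectured that the inner sum in Montgomery's function $F(\alpha)$, sampled at the zeros of an automorphic $L$-function, is Gaussian. Assuming the Riemann Hypothesis, they proved this in the limit $\alpha\to0$. We establish an unconditional Berry--Esseen inequality for these sums. It removes the Riemann Hypothesis in degrees one and two. In every degree, we show that their conclusion is equivalent to the clustering of the zeros at the critical line on the scale $1/\log T$. For fixed $\alpha$, under the Riemann Hypothesis, we obtain the conjectured law with error $O(\alpha)$, where the known moments allow only $O(\sqrt\alpha)$. We also prove the predicted equidistribution of signs for most $\alpha$ in a fixed interval.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
\subsection{Motivation}
Montgomery \cite{Mo} studied the differences between ordinates of zeros of $\zeta(s)$ through the function
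\[
F(\alpha,T)=\frac{2\pi}{T\log T}\sum_{0<\gamma'\le T}\ \sum_{0<\gamma\le T}\frac{4T^{i\alpha(\gamma-\gamma')}}{4+(\gamma-\gamma')^2}.
\]
On the Riemann Hypothesis (RH) he proved that $F(\alpha,T)\to\alpha$ for fixed $0<\alpha<1$. Rudnick and Sarnak \cite{RS} developed the theory for automorphic $L$-functions. Recently, Basak, Castillo and Zaharescu \cite{BCZ} asked how the inner sum is distributed as $\gamma'$ varies.

Write $\mathscr A_m$ for the set of cuspidal automorphic representations of $\mathrm{GL}_m$ over $\mathbb Q$ with unitary central character. For $\pi\in\mathscr A_m$, let $\rho=\beta+i\gamma$ and $\rho'=\beta'+i\gamma'$ denote non-trivial zeros of $L(s,\pi)$, counted with multiplicity. Let $N_\pi(T)$ count the zeros with $|\gamma|\le T$, and let $N_\pi(\sigma,T)$ count those among them with $\beta\ge\sigma$. With $w(u)=4/(4-u^2)$ and $v=\min\{\log X,m\log T\}$, put
\[
\mathcal S_\pi(X,T,\rho')=\sum_{|\gamma|\le T}X^{\rho-\rho'}w(\rho-\rho'),\qquad
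\cQ_\pi(X,T,\rho')=\frac{\Re\mathcal S_\pi(X,T,\rho')-v/(m\log T)}{\frac12\sqrt v}.
\]
Let $\Phi$ be the standard normal distribution function, and set
\[
P_\pi(X,T;\lambda)=\frac{\#\{\rho':|\gamma'|\le T,\ \cQ_\pi(X,T,\rho')<\lambda\}}{N_\pi(T)},\qquad
\Delta_\pi(X,T)=\sup_{\lambda\in\R}|P_\pi(X,T;\lambda)-\Phi(\lambda)|.
\]
Following \cite{BCZ}, we also use the shifted sum $\mathcal S_\pi+X^{-2}\frac{L'}{L}(\rho'-2,\pi)$. The shift matters only when $X$ is small. The corresponding quantities are denoted by $\widetilde\cQ_\pi$ and $\widetilde\Delta_\pi$.

\begin{conjecture}[{\cite[Conjecture 3]{BCZ}}]\label{conj}
For every $\pi\in\mathscr A_m$ and every fixed $\alpha>0$, we have $\Delta_\pi(T^{\alpha m},T)\to0$ as $T\to\infty$.
\end{conjecture}

The main theorem of that paper \cite[Theorem 1.1]{BCZ} assumes RH for $L(s,\pi)$. It asserts that for each sequence of positive numbers $\alpha_j$ decreasing to $0$,
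\begin{equation}\label{BCZ}
\text{there are $V_j\to\infty$ such that }\Delta_\pi(T_j^{\alpha_jm},T_j)\to0\text{ whenever $T_j\ge V_j$ for all $j$.}
\end{equation}
Both statements are made pointwise in $\lambda$ in \cite{BCZ}, which is equivalent because $\Phi$ is continuous. Our first aim is to find the exact hypothesis under which \eqref{BCZ} holds. Our second is to obtain information on the distribution when $\alpha$ is fixed.

\subsection{A Brief Survey of Earlier Work}
The proof of \eqref{BCZ} rests on \cite[Theorem 1.2]{BCZ}: under RH, the $r$-th moment of $\cQ_\pi$ is asymptotically Gaussian if $\alpha<1/(mr(1+\frac43\theta_m))$, where $\theta_m$ is an exponent towards the Ramanujan conjecture. Without RH, \cite[Theorem 1.3]{BCZ} treats $\widetilde\cQ_\pi$ for the much smaller values $X=(\log T)^{\alpha_jm}$, provided that
\begin{equation}\label{density}
N_\pi(\sigma,T)\ll_\pi T^{1-A_\pi(\sigma-\frac12)}(\log T)^{B_\pi}\qquad(\sigma\ge\tfrac12)
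\end{equation}
with $A_\pi>0$ and $B_\pi<3$. This estimate is known with $B_\pi=1$ for $m=1$ (Selberg \cite{Se1,Se2}; see also Fujii \cite{Fu}) and for $m=2$ (Beckwith--Liu--Thorner--Zaharescu \cite[Theorem 1.1]{BLTZ}, extending work of Luo).

Basak and Chandee \cite{BC} have since considered the family of primitive Dirichlet $L$-functions. Under the Generalized Riemann Hypothesis they obtain the $r$-th moment for $\alpha<2/r$, and they prove the random matrix analogue for all $\alpha$. For related limit theorems, see Hughes--Rudnick \cite{HR} on the first few moments of linear statistics of zeros, Maples--Rodgers \cite{MR} on an unconditional central limit theorem for such statistics, and \c Ci\c cek \cite{Ci} on $\log\zeta$ near the zeros.

\subsection{A Berry--Esseen Inequality}
Our main result holds in every degree and requires no hypothesis.

\begin{theorem}\label{thm:main}
Let $\pi\in\mathscr A_m$ and let $T$ be large. For all $3\le X\le T$ and all $\sigma>\frac12$,
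\begin{equation}\label{main}
\widetilde\Delta_\pi(X,T)\ll_\pi\frac{\log X}{\log T}+\frac1{(\log X)^{1/3}}+\Big(\sigma-\frac12\Big)\log X+\bigg(\frac{N_\pi(\sigma,T)}{N_\pi(T)}\bigg)^{1/6}.
\end{equation}
The same bound holds for $\Delta_\pi(X,T)$ after adding $\log T/(X^2\sqrt{\log X})$ to the right-hand side.
\end{theorem}

The zeros enter \eqref{main} only through the proportion lying to the right of one line. This leads to the following condition.

\medskip
\noindent\textbf{Hypothesis C$_\pi$.} We have $\displaystyle\lim_{A\to\infty}\limsup_{T\to\infty}\frac{N_\pi(\frac12+A/\log T,\,T)}{N_\pi(T)}=0$.
\medskip

Hypothesis C$_\pi$ follows from RH. By \eqref{density}, it is a theorem for $m\le2$.

\begin{theorem}\label{thm:iff}
Let $\pi\in\mathscr A_m$. The following are equivalent.
\begin{itemize}
\item[(1)] Hypothesis \textnormal{C$_\pi$} holds.
\item[(2)] $\widetilde\Delta_\pi(X,T)\to0$ whenever $X\to\infty$ and $\log X/\log T\to0$.
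\item[(3)] Statement \eqref{BCZ} holds for every sequence $\alpha_j$ decreasing to $0$.
\item[(4)] Statement \eqref{BCZ} holds for one such sequence.
\end{itemize}
In particular, all four hold unconditionally when $m\le2$. When they hold, and $X$ is as in \textnormal{(2)}, we have $\Delta_\pi(X,T)\to0$ if and only if $X^2\sqrt{\log X}/\log T\to\infty$.
\end{theorem}

\begin{remark}
If \eqref{density} holds with any $B_\pi$, we may take $\sigma-\frac12$ in \eqref{main} to be a large multiple of $\log\log T/\log T$. Then $\widetilde\Delta_\pi\to0$ whenever $X\to\infty$ and $\log X=o(\log T/\log\log T)$. So the condition $B_\pi<3$ can be dropped from \cite[Theorem 1.3]{BCZ}.
\end{remark}

\subsection{Fixed Values of $\alpha$}
Theorem \ref{thm:main} remains effective when $X$ is a fixed power of $T$.

\begin{theorem}\label{thm:fixed}
Let $\pi\in\mathscr A_m$ and $0<\alpha\le1/(2m)$. Then
\[
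\limsup_{T\to\infty}\Delta_\pi(T^{\alpha m},T)\ll_\pi
\begin{cases}\alpha&\text{under RH for $L(s,\pi)$,}\\ \alpha\log(1/\alpha)&\text{unconditionally, if $m\le2$.}\end{cases}
\]
\end{theorem}

\begin{remark}
Neither bound can be deduced from the known moments of $\cQ_\pi$, which number $O(1/\alpha)$. Indeed, the $n$-point Gauss--Hermite measure shares $2n-1$ moments with the Gaussian and has an atom of mass $\asymp n^{-1/2}$. These moments therefore give nothing better than $O(\sqrt\alpha)$.
\end{remark}

At $\lambda=0$ we can remove the error altogether for most $\alpha$.

\begin{theorem}\label{thm:sign}
Let $\pi\in\mathscr A_m$, and if $m\ge3$ assume Hypothesis \textnormal{C$_\pi$}. Then
\[
\lim_{T\to\infty}\int_0^{1/(2m)}\Big|P_\pi(T^{\alpha m},T;0)-\frac12\Big|\diff\alpha=0.
\]
Under RH for $L(s,\pi)$, every sequence $T\to\infty$ has a subsequence along which, for almost every $\alpha\in(0,1/(2m))$, all limiting distributions of $\cQ_\pi(T^{\alpha m},T,\rho')$ have even densities.
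\end{theorem}

\subsection{Structure of the Paper}
Section \ref{sec:outline} describes the method and Section \ref{sec:prelim} collects preliminary results. Sections \ref{sec:primes} and \ref{sec:zeros} treat the sums over primes and the local distribution of the zeros. Theorems \ref{thm:main}--\ref{thm:fixed} are proved in Section \ref{sec:proofs}, and Theorem \ref{thm:sign} in Section \ref{sec:sign}.

\section{Outline of the Proofs and Future Directions}\label{sec:outline}
As in \cite{BCZ}, the explicit formula replaces $\widetilde\cQ_\pi$ by $\Re Z(\rho')$, where $Z(s)$ is a sum over prime powers of size about $X$. We then take a different route and compute no moments over zeros. The function $Z(\frac12+it)$ is $X^{-it}$ times a function varying on the unit scale. It is therefore enough to find the law of $\Re(e^{i\theta}Z(\frac12+it))$ for independent uniform $\theta$ and $t$, and to show that $X^{i\gamma}$ is equidistributed in most short windows.

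For the first task, about $K=\log T/\log X$ moments are available. They determine the law down to the scale $K^{-1/2}$. To reach the scale $K^{-1}$, we integrate by parts in $\theta$ and $t$, a device borrowed from Malliavin calculus. The finer scales then contribute only where both partial derivatives are small, and the same moments show that this is rare.

For the second task, the obstacle is that one zero far from the critical line can dominate the explicit formula. We place the total contribution of such zeros on the diagonal of a matrix whose rank is at most their number. The explicit formula bounds the rows of this matrix, so the diagonal must be small for most $t$. The use of a rank inequality was suggested by Claude's argument for critical zeros, presented by Alp\"oge and Furman \cite{AF}, and the underlying principle is that of Tur\'an's power sum method. Lamzouri \cite{La} removes a small set of zeros from the pair correlation sum in his work on small gaps.

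We do not prove Conjecture \ref{conj} for any fixed $\alpha$. That appears to require mean values of Dirichlet polynomials over primes longer than $T$. Two other questions remain. One is to prove Hypothesis C$_\pi$ for $m\ge3$, which by Theorem \ref{thm:iff} cannot be avoided. The other is to remove the logarithm from Theorem \ref{thm:fixed}.

\section{Preliminaries}\label{sec:prelim}
\subsection{General Notations}
Implied constants may depend on $\pi$. Throughout, $T$ is large, $3\le X\le T$, and
\[
\ell=\log X,\qquad\cL=\log T.
\]
We let $\cZ$ be the multiset of zeros with $\sqrt T\le|\gamma|\le T-\sqrt T$, and we put
\[
\cI=\{t\in\R:2\sqrt T\le|t|\le T-2\sqrt T\},\qquad\langle f\rangle=\frac1{2T}\int_\cI f(t)\diff t.
\]
The symbols $\PP$ and $\E$ refer to three independent objects: $t$, uniform on $[-T,T]$; $\theta$, uniform on $\R/2\pi\mathbb Z$; and a completely multiplicative function $\chi$ whose values at the primes are independent and uniform on the unit circle.

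\subsection{Background on $L$-functions}
We refer to \cite[Chapter 5]{IK} and \cite[Section 3]{BCZ} for the following facts. The function $L(s,\pi)$ is entire, apart from a possible simple pole on $\Re s=1$ when $m=1$. Its non-trivial zeros are symmetric under $\rho\mapsto1-\overline\rho$, and
\begin{equation}\label{count}
N_\pi(T)=\frac m\pi T\cL+O(T),\qquad\#\{\rho:|\gamma-t|\le1\}\ll\log(|t|+3).
\end{equation}
Thus $\cZ$ omits only $O(\sqrt T\cL)$ of the zeros with $|\gamma|\le T$. Write $-\frac{L'}L(s,\pi)=\sum\Lambda_\pi(n)n^{-s}$. Then
\begin{equation}\label{coeff}
|\Lambda_\pi(n)|\le m\,n^{\frac12-\frac1{m^2+1}}\log n,\qquad\sum_{n\le x}\frac{|\Lambda_\pi(n)|^2}n=\frac{\log^2x}2+O(1).
\end{equation}
The first estimate is the Luo--Rudnick--Sarnak bound. The second comes from Rankin--Selberg theory; see \cite[(2.3) and Section 3.5]{BCZ}. We also use the mean value theorem of Montgomery and Vaughan \cite{MV},
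\begin{equation}\label{MV}
\E\Big|\sum_na_nn^{-it}\Big|^2=\sum_n|a_n|^2\big(1+O(n/T)\big).
\end{equation}

\subsection{Sums over Zeros to Sums over Primes}
Put $u_n=\log(n/X)$ and
\[
c_n=-\frac{2e^{-2|u_n|}\Lambda_\pi(n)}{\sqrt{n\ell}},\qquad Z(s)=\sum_nc_nn^{\frac12-s},\qquad Z_t(z)=\sum_nc_nn^{-it}e^{-u_nz}=X^zZ(\tfrac12+it+z).
\]
The last series converges absolutely for $|\Re z|<\frac32$. The following is \cite[(7.1)]{BCZ} together with Stirling's formula. The exceptional zeros in that statement are those outside $\cZ$; see the proofs in \cite[Section 3.3]{BCZ}.

\begin{lemma}\label{lem:ef}
For $\rho\in\cZ$,
\begin{align*}
\widetilde\cQ_\pi(X,T,\rho)&=\Re Z(\rho)-\frac{2\sqrt\ell}{m\cL}+O\Big(\frac{X\cL}{\sqrt T}\Big),\\
\cQ_\pi(X,T,\rho)&=\widetilde\cQ_\pi(X,T,\rho)+\frac{2m\log|\gamma|+O(1)}{X^2\sqrt\ell}.
\end{align*}
\end{lemma}

\subsection{Some Key Lemmas and Estimates}
If $f$ is locally Lipschitz and $|f(u)|+|f'(u)|\ll e^{3|u|}$, then \eqref{coeff} and partial summation give
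\begin{equation}\label{var}
\sum_n|c_n|^2f(u_n)=4\int_\R e^{-4|u|}f(u)\diff u+O_f(1/\ell).
\end{equation}
By \eqref{MV} and \eqref{var}, we have $\E|Z_t(z)|^2\ll1$ for $|z|=1$. Cauchy's formula now yields
\begin{equation}\label{M}
\E M(t)^2\ll1,\qquad\text{where}\quad M(t)=\max_{|z|\le3/4}|Z_t(z)|.
\end{equation}
For a prime $p$, let $b_p=\sum_{k\ge1}|c_{p^k}|\exp(|u_{p^k}|/2)$. The numbers $u_{p^k}$ are spaced at least $\log2$ apart. Hence Cauchy--Schwarz, \eqref{var} and \eqref{coeff} show that
\begin{equation}\label{bp}
\sum_pb_p^2\ll1,\qquad b_p\ll X^{-c},\qquad\text{where}\quad c=1/(m^2+2).
\end{equation}

The next inequality is classical; see Fan and Hoffman \cite{FH}.

\begin{lemma}\label{lem:rank}
If a square complex matrix $(a_{ij})$ has rows $a_i$, then its rank is at least $\sum_{a_i\ne0}|a_{ii}|^2/\|a_i\|_2^2$.
\end{lemma}
\begin{proof}
Let $\Pi$ be the orthogonal projection onto the row space. Then $|a_{ii}|\le\|a_i\|_2\|\Pi e_i\|_2$, and $\sum_i\|\Pi e_i\|_2^2$ equals the rank.
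\end{proof}

We also need an Erd\H os--Tur\'an inequality for points near the unit circle. The smoothing step follows Ganelius \cite{Ga}.

\begin{lemma}\label{lem:ET}
Let $K\in\mathbb N$. Given finitely many weights $v_j\ge0$, angles $\phi_j$ and real numbers $|x_j|\le2/K$, put $p_k=\sum_jv_je^{k(x_j+i\phi_j)}$. For every arc $I\subset\R/2\pi\mathbb Z$,
\[
\sum_{\phi_j\in I}v_j-\frac{|I|}{2\pi}\ll\frac1K+|p_0-1|+\sum_{1\le|k|\le K}\frac{|p_k|}{|k|}.
\]
\end{lemma}
\begin{proof}
Let $\mu=\sum v_j\delta_{\phi_j}$ and let $U$ be a periodic primitive of $\mu-p_0\diff\phi/2\pi$. Then $D=\sup U-\inf U$ is the supremum of $|\mu(I)-p_0|I|/2\pi|$ over arcs. Let $F_n$ be the Fej\'er kernel of order $n\le K$, with integral one, and let $f_I=\mathbf 1_I*F_n$. We have $U(\phi+h)\ge U(\phi)-p_0h$ for $h\ge0$, and three quarters of the mass of $F_n$ lies within $O(1/n)$ of $0$. Hence $\sup(U*F_n)\ge\sup U-D/4-O(p_0/n)$, and similarly for the infimum. It follows that
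\[
D\le2\sup_I\Big|\int f_I\diff\mu-\frac{p_0|I|}{2\pi}\Big|+O(p_0/n).
\]
For $|y|\le2/n$ we have $f_I'(\phi+iy)\ll n(1+n\operatorname{dist}(\phi,\partial I))^{-2}$. Every arc of length $1/n$ has mass at most $D+p_0/n$. So, for an absolute constant $C\ge1$,
\[
\Big|\int f_I\diff\mu-\sum_jv_jf_I(\phi_j-ix_j)\Big|\le\frac{Cn}K\Big(D+\frac{p_0}n\Big).
\]
Expanding $f_I$ in its Fourier series shows that the sum over $j$ is $p_0|I|/2\pi+O(\sum_{1\le|k|\le K}|p_k/k|)$. Take $n=\lfloor K/(4C)\rfloor$ and absorb the multiple of $D$ on the left. If $K<4C$, use $D\le p_0$ instead.
\end{proof}

\section{Distribution of Sums over Primes}\label{sec:primes}
Let $K_0$ be large in terms of $\pi$, and let $K$ be an integer with
\begin{equation}\label{K}
K_0\le K\le\min\Big\{\ell^{1/3},\ \frac{\cL}{100\ell}\Big\}.
\end{equation}

\begin{proposition}\label{prop:primes}
Assume \eqref{K}. Uniformly in $\lambda$, we have $\PP(\Re(e^{i\theta}Z_t(0))<\lambda)=\Phi(\lambda)+O(1/K)$.
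\end{proposition}

By \eqref{coeff} and Cauchy--Schwarz on dyadic intervals, $\sum_{n>X^2}|c_n|\ll1/X$. Also, $\theta+t\ell$ is uniform and independent of $t$. So it suffices to prove the same estimate for
\[
Y=Y(\theta,t)=\Re\sum_{n\le X^2}c_ne^{i(\theta-u_nt)}.
\]
Let $\mathcal D$ consist of $Y$ and its partial derivatives of order at most three. Put
\[
\mathbf Y=(Y,\partial_\theta Y,\partial_tY),\qquad B=1+\sum_{U\in\mathcal D}|U|,\qquad\Xi=c_0\sqrt K,
\]
where $c_0>0$ is small in terms of $\pi$. We take $K_0$ large enough that $\Xi\ge2$.

\begin{lemma}\label{lem:cf}
For $|\xi|\le\Xi$,
\begin{equation}\label{cf}
\E e^{i\xi Y}-e^{-\xi^2/2}\ll|\xi|\big(\ell^{-1}e^{-\xi^2/4}+2^{-K}\big).
\end{equation}
For every axis-parallel cube $\mathcal C\subset\R^3$ of side $1/\Xi$,
\begin{equation}\label{cube}
\E\big[B^2\mathbf 1_{\mathbf Y\in\mathcal C}\big]\ll\Xi^{-3}.
\end{equation}
\end{lemma}
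\begin{proof}
For $U\in\mathcal D$, obtain $U^*$ by replacing $e^{-iu_nt}$ with $\chi(n)$. By Cauchy--Schwarz and \eqref{var}, the absolute values of the coefficients of $U$ sum to $O(X)$. After the substitution $\theta\mapsto\theta-t\ell$, a product of $j\ge1$ elements of $\mathcal D$ is a combination of terms $(a/b)^{it}$ with $a,b\le X^{2j}$. For $a\ne b$, such a term has mean at most $X^{2j}/T$ in modulus. Therefore
\begin{equation}\label{moments}
|\E U_1\cdots U_j-\E U_1^*\cdots U_j^*|\le X^{4j}/T.
\end{equation}
Given $\theta$, each $U^*$ is a sum over $p$ of independent centered variables of size $O(b_p)$. Hoeffding's inequality and \eqref{bp} give $(\E|U^*|^j)^{1/j}\ll\sqrt j$.

Let $U\in\mathcal D\cup\{1\}$ and $\xi\in[-\Xi,\Xi]^3$. We use $|e^{ix}-\sum_{j<2K}(ix)^j/j!|\le x^{2K}/(2K)!$, and apply \eqref{moments} to the Taylor polynomial and to the remainder. This gives
\begin{equation}\label{compare}
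\E U^2e^{i\xi\cdot\mathbf Y}-\E U^{*2}e^{i\xi\cdot\mathbf Y^*}\ll\Big(\frac{C|\xi|}{\sqrt K}\Big)^{2K}+\sum_{j=0}^{2K}\frac{(3|\xi|)^jX^{4j+8}}{j!\,T}\ll2^{-K},
\end{equation}
because $c_0$ is small and $X^K\le T^{1/100}$. For $U=1$ the term $j=0$ is absent, and the bound improves to $O(\min\{1,|\xi|\}2^{-K})$.

Now let $U\in\mathcal D$ and $z\in\mathbb C^4$ with $|z|\le K$. Conditioning on $\theta$ and expanding the factor belonging to each prime, we find from \eqref{bp} that
\[
\E\exp\big(iz\cdot(\mathbf Y^*,U^*)\big)=\exp\big(-\tfrac12z^{\mathsf T}\mathsf Vz+O(|z|^3X^{-c})\big).
\]
The covariance matrix $\mathsf V$ does not depend on $\theta$, since $\E\chi(n)\chi(n')=0$ for $n,n'>1$. By \eqref{var} it is bounded, and its upper left $3\times3$ block is $\operatorname{diag}(1,1,\frac18)+O(1/\ell)$. This proves \eqref{cf}. Cauchy's formula on $|z_4|=1$ and \eqref{compare} also give
\[
\E U^2e^{i\xi\cdot\mathbf Y}\ll e^{-|\xi|^2/20}+2^{-K}\qquad(U\in\mathcal D\cup\{1\},\ \xi\in[-\Xi,\Xi]^3).
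\]
A product of three Fej\'er kernels provides a majorant of $\mathbf 1_{\mathcal C}$ whose Fourier transform is $O(\Xi^{-3})$ and is supported in $[-\Xi,\Xi]^3$. Fourier inversion now gives \eqref{cube}.
\end{proof}

\begin{lemma}\label{lem:parts}
Let $\psi$ be a Schwartz function. For $\Xi^{-2}\le\tau\le\Xi^{-1}$ and $\lambda\in\R$,
\[
\E\,\psi''\Big(\frac{\lambda-Y}\tau\Big)\ll_\psi\frac\tau\Xi.
\]
\end{lemma}
\begin{proof}
Write $y=(\lambda-Y)/\tau$, $\nabla=(\partial_\theta,\partial_t)$, $\Gamma=|\nabla Y|^2+\tau$ and $\mathbf v=\nabla Y/\Gamma$. For a smooth function $A(\theta,t)$ and $j\in\{1,2\}$,
\[
\psi^{(j)}(y)A=\psi^{(j)}(y)\frac{\tau A}\Gamma-\tau A\,\mathbf v\cdot\nabla\big(\psi^{(j-1)}(y)\big).
\]
Define $\mathcal UA=\tau A/\Gamma$ and $\mathcal VA=\tau\operatorname{div}(A\mathbf v)$. Since $\tau|\mathbf v|\le1$, integration by parts gives
\[
\E\,\psi^{(j)}(y)A=\E\,\psi^{(j)}(y)\,\mathcal UA+\E\,\psi^{(j-1)}(y)\,\mathcal VA+O(T^{-1}\sup|A|).
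\]
Apply this with $j=2$ and $A=1$, and then once more to each of the two resulting terms. As $\Gamma^{1/2}\le B$, the chain rule shows that
\[
|\nabla\Gamma^{-1}|\ll B\Gamma^{-3/2},\qquad|\nabla^k\mathbf v|\ll B^k\Gamma^{-(k+1)/2}\quad(k=0,1,2).
\]
Thus $\mathcal U1$ and $\mathcal V1$ are $O(B)=O(X)$, while $\mathcal{UU}1$, $\mathcal{UV}1$, $\mathcal{VU}1$ and $\mathcal{VV}1$ are $O(\tau^2B^2\Gamma^{-2})$. Using $\tau\le1/\Xi$, we obtain
\[
\E\,\psi''(y)\ll\tau^2\,\E\frac{B^2}{(1+\Xi|Y-\lambda|)^2(|\nabla Y|^2+\tau)^2}+\frac XT.
\]
Since $\sqrt\tau\ge1/\Xi$, the denominator changes by a bounded factor as $\mathbf Y$ ranges over a cube of side $1/\Xi$. Summing \eqref{cube} over a tiling of $\R^3$, we bound the last expectation by a constant times
\[
\int_{\R^3}\frac{\diff y_0\diff y_1\diff y_2}{(1+\Xi|y_0-\lambda|)^2(y_1^2+y_2^2+\tau)^2}=\frac{2\pi}{\Xi\tau}.
\]
Finally, $X/T\ll\Xi^{-3}\le\tau/\Xi$.
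\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:primes}]
Fix a real even Schwartz function $\varphi$ whose Fourier transform equals $1$ on $[-\frac12,\frac12]$ and vanishes outside $[-1,1]$. Let $\mathcal H(y)=\int_{-\infty}^y\varphi$. The Fourier transform of $\mathcal H(2y)-\mathcal H(y)$ is smooth and compactly supported away from $0$. Hence $\mathcal H(2y)-\mathcal H(y)=\psi''(y)$ for a Schwartz function $\psi$. With $\mathcal N$ a standard normal variable, put
\[
E_\tau(\lambda)=\E\,\mathcal H\Big(\frac{\lambda-Y}\tau\Big)-\E\,\mathcal H\Big(\frac{\lambda-\mathcal N}\tau\Big).
\]
This is the convolution of $E(\lambda)=\PP(Y<\lambda)-\Phi(\lambda)$ with $\tau^{-1}\varphi(\cdot/\tau)$. Fourier inversion and \eqref{cf} give $E_{1/\Xi}\ll1/K$. By Lemma \ref{lem:parts} and the elementary bound $\E\psi''((\lambda-\mathcal N)/\tau)\ll\tau^3$, we have $E_{\tau/2}-E_\tau\ll\tau/\Xi$ for $\Xi^{-2}\le\tau\le\Xi^{-1}$. Summing a geometric series, we find $\tau\asymp1/K$ with $\|E_\tau\|_\infty\ll1/K$.

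Let $k$ be the Fej\'er probability density whose Fourier transform has support $[-\frac1{2\tau},\frac1{2\tau}]$. Then $E*k=E_\tau*k$. The smoothing lemma \cite[XVI.3, Lemma 1]{Fe} states that $\|E\|_\infty\le2\|E*k\|_\infty+O(\tau)$, and this is $O(1/K)$.
\end{proof}

\section{Local Distribution of the Zeros}\label{sec:zeros}
\subsection{Explicit Formula}
Let $W(z)=(\sinh z/z)^2$ and $\omega(y)=W(iy)^2=(\sin y/y)^4$, so that $\int_\R\omega=2\pi/3$. For $0<H\le1$ and $u,h\in\R$, define
\[
G_{u,h}(z)=e^{uz}\,W\Big(\frac zH\Big)W\Big(\frac zH-ih\Big),\qquad\Sigma_{u,h}(t)=\sum_{\rho\in\cZ}G_{u,h}(\rho-\tfrac12-it).
\]
With $\Omega_h(y)=(1+|y|)^{-2}(1+|y-h|)^{-2}$, we have
\begin{equation}\label{G}
G_{u,h}(x+iy)\ll e^{(|u|+4/H)|x|}\,\Omega_h(y/H),\qquad\Omega_h(y)\ll\frac{(1+|h|)^{-2}}{(1+\min\{|y|,|y-h|\})^2}.
\end{equation}

\begin{lemma}\label{lem:weil}
Suppose that $|u|+4/H\le\cL/4$. Then
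\begin{equation}\label{upper}
\big\langle|\Sigma_{u,h}(t)|\mathbf 1_{t+hH\in\cI}\big\rangle\ll H\cL(1+|h|)^{-2}.
\end{equation}
Moreover, $\langle|\Sigma_{0,0}-mH\cL/3|\rangle\ll1$, and $\langle|\Sigma_{u,0}|\rangle\ll(H|u|)^{1/2}$ if $|u|\ge4/H$.
\end{lemma}
\begin{proof}
We can write $G_{u,h}(z)=\int g(v)e^{vz}\diff v$, where $g$ is of class $C^2$ and vanishes for $|v-u|\ge4/H$. By Fourier inversion and \eqref{G}, we have $g\ll H(1+|h|)^{-2}$. Let $t$ and $t+hH$ lie in $\cI$. The explicit formula \cite[Proposition 2.1]{RS}, which extends to such $g$ by smoothing, and Stirling's formula give
\begin{align*}
\Sigma_{u,h}(t)&=\frac m{2\pi}\int_\R G_{u,h}(iy)\log(2+|t+y|)\diff y\\
&\quad-\sum_n\frac{\Lambda_\pi(n)g(\log n)}{n^{1/2+it}}-\sum_n\frac{\overline{\Lambda_\pi(n)}g(-\log n)}{n^{1/2-it}}+O\Big(\frac H{(1+|h|)^2}\Big).
\end{align*}
The error includes the polar terms and the zeros outside $\cZ$. Their ordinates are at distance at least $\sqrt T$ from both $t$ and $t+hH$, so by \eqref{count} and \eqref{G} they contribute $O(T^{-3/8}\cL H^2(1+|h|)^{-2})$.

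The two sums have length at most $T^{1/4}$. By \eqref{coeff} and \eqref{MV}, their mean squares are $O((1+H|u|)(1+|h|)^{-4})$. The integral is $O(H\cL(1+|h|)^{-2})$ by \eqref{G}. As $H\cL\ge16$, this proves \eqref{upper}.

For $h=0$, the first term equals $mg(0)\log|t|+O(H)$. Here $g(0)=H/3$ if $u=0$, and $g(0)=0$ if $|u|\ge4/H$. Since $\langle\log(T/|t|)\rangle\ll1$, the other two estimates follow.
\end{proof}

\subsection{Removing the Zeros Far from the Critical Line}
\begin{proposition}\label{prop:far}
Let $40/\cL\le\delta\le H\le1$ and $\eta=N_\pi(\frac12+\delta,T)/N_\pi(T)$. There is $d\in[\delta,2\delta]$ such that, for all $|u|\le1/\delta$, the sum
\[
\mathcal F_u(t)=\sum_{\substack{\rho\in\cZ\\|\beta-\frac12|\ge d}}G_{u,0}(\rho-\tfrac12-it)
\]
satisfies $\langle|\mathcal F_u|^{2/3}\rangle\ll(\eta H/\delta)^{1/3}(H\cL)^{2/3}$.
\end{proposition}
\begin{proof}
Write $z_\rho=\rho-\frac12$, $x_\rho=\Re z_\rho$ and $\kappa_\rho=\big||x_\rho|-d\big|/\delta$. For each $\rho$, the average of $\kappa_\rho^{-1/2}$ over $d\in[\delta,2\delta]$ is $O(1)$. We may therefore fix $d$ with
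\begin{equation}\label{kappa}
\sum_{\rho\in\cZ}(1+\kappa_\rho^{-1/2})\ll T\cL.
\end{equation}
Call $\rho\in\cZ$ \emph{far} if $|x_\rho|\ge d$. There are at most $2\eta N_\pi(T)$ far zeros. For each of them put $q_\rho=\exp(10(\pm z_\rho-d)/\delta)$, where $\pm$ is the sign of $x_\rho$. Let $J=\lfloor\delta\cL/40\rfloor\asymp\delta\cL$. For integers $h$ and $|r|<J$, set
\[
A_{r,h}(t)=\sum_{\rho\text{ far}}G_{u,h}(z_\rho-it)\,q_\rho^r.
\]
We claim that
\begin{equation}\label{entry}
A_{r,h}(t)\ll e^{-|r|}\sum_\pm|\Sigma_{u\pm10r/\delta,h}(t)|+\sum_{\rho\in\cZ}e^{-|r|\kappa_\rho}\,\Omega_h\Big(\frac{\gamma-t}H\Big).
\end{equation}
The exponential factor in \eqref{G} is at most $e^{5|x|/\delta}$. We consider three cases.

\smallskip\noindent\textbf{Case 1: $r\le-1$.} For a far zero, $e^{5|x_\rho|/\delta}|q_\rho|^r\le e^{10+(5-10|r|)\kappa_\rho}\ll e^{-|r|\kappa_\rho}$.

\smallskip\noindent\textbf{Case 2: $r=0$.} Here $A_{0,h}$ is $\Sigma_{u,h}$ minus the terms with $|x_\rho|<d$. For these terms, $e^{5|x_\rho|/\delta}\le e^{10}$.

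\smallskip\noindent\textbf{Case 3: $r\ge1$.} The zeros with $x_\rho\ge d$ contribute
\[
e^{10r(it-d)/\delta}\,\Sigma_{u+10r/\delta,h}(t)-\sum_{\rho\in\cZ,\ x_\rho<d}G_{u,h}(z_\rho-it)\,e^{10r(z_\rho-d)/\delta}.
\]
In the last sum, $|x_\rho|\le d+(d-x_\rho)$ and $d-x_\rho\ge\delta\kappa_\rho$. So the exponential factors in each term are at most $e^{10+(5-10r)(d-x_\rho)/\delta}\ll e^{-r\kappa_\rho}$. The zeros with $x_\rho\le-d$ are treated symmetrically. This proves \eqref{entry}.

\smallskip
For $t\in\cI$, put
\[
R(t)=\sum_{\substack{h\in\mathbb Z\\t+hH\in\cI}}\Big(\sum_{|r|<J}|A_{r,h}(t)|^2\Big)^{1/2}.
\]
We have $|u|+10|r|/\delta+4/H\le10J/\delta\le\cL/4$, so \eqref{upper} applies to the first term of \eqref{entry}. For the second term we use Minkowski's inequality, the bound $(\sum_re^{-2|r|\kappa})^{1/2}\ll1+\kappa^{-1/2}$, and \eqref{kappa}. Altogether,
\begin{equation}\label{R}
\langle R\rangle\ll\sum_{h\in\mathbb Z}\frac1{(1+|h|)^2}\Big(H\cL+\frac HT\sum_{\rho\in\cZ}(1+\kappa_\rho^{-1/2})\Big)\ll H\cL.
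\end{equation}

Fix $t_0\in[0,H)$. Consider the square matrix indexed by pairs $(t,j)$ with $t\in(t_0+H\mathbb Z)\cap\cI$ and $1\le j\le J$, whose entry in row $(t,j)$ and column $(t',j')$ is
\[
A_{j-j',(t'-t)/H}(t)=\sum_{\rho\text{ far}}\Big[e^{u(z_\rho-it)}W\Big(\frac{z_\rho-it}H\Big)q_\rho^j\Big]\Big[W\Big(\frac{z_\rho-it'}H\Big)q_\rho^{-j'}\Big].
\]
Each far zero contributes a matrix of rank at most one. Row $(t,j)$ has diagonal entry $\mathcal F_u(t)$ and norm at most $R(t)$. Reading $0/0$ as $0$, we deduce from Lemma \ref{lem:rank} that
\[
J\sum_{t\in(t_0+H\mathbb Z)\cap\cI}\frac{|\mathcal F_u(t)|^2}{R(t)^2}\le2\eta N_\pi(T).
\]
Integrating over $t_0$ gives $\langle|\mathcal F_u|^2/R^2\rangle\ll\eta H/\delta$. H\"older's inequality gives $\langle|\mathcal F_u|^{2/3}\rangle\le\langle|\mathcal F_u|^2/R^2\rangle^{1/3}\langle R\rangle^{2/3}$, and \eqref{R} completes the proof.
\end{proof}

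\subsection{Equidistribution in Short Windows}
Assume \eqref{K} and take
\[
H=K/\ell\le K^{-2},\qquad\delta=1/(K\ell)=H/K^2.
\]
Let $d$ be given by Proposition \ref{prop:far}, and let $\cZ_0=\{\rho\in\cZ:|\beta-\frac12|<d\}$. For $t\in\cI$, let $\nu_t$ be the measure giving each $\rho\in\cZ_0$ the mass $3(mH\cL)^{-1}\omega((\gamma-t)/H)$. Put
\[
D(t)=\sup_I\Big|\nu_t\big(\{\rho:(\gamma-t)\ell\in I\}\big)-\frac{|I|}{2\pi}\Big|,
\]
where $I$ runs over the arcs of $\R/2\pi\mathbb Z$.

\begin{proposition}\label{prop:equi}
If \eqref{K} holds and $N_\pi(\frac12+\delta,T)\le K^{-6}N_\pi(T)$, then $\langle\min\{1,D\}\rangle\ll1/K$.
\end{proposition}
\begin{proof}
We apply Lemma \ref{lem:ET} with $p_k(t)=\int X^{k(\rho-\frac12-it)}\diff\nu_t(\rho)$, noting that $|\beta-\frac12|\ell\le2/K$ on $\cZ_0$. For $|x|\le2K^{-2}$, Cauchy's estimate gives $W(x+iy)^2=\omega(y)+O(K^{-2}(1+|y|)^{-4})$. Hence, for $|k|\le K$,
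\[
p_k=\frac3{mH\cL}\big(\Sigma_{k\ell,0}-\mathcal F_{k\ell}\big)+e_k,\qquad\langle|e_k|\rangle\ll K^{-2}.
\]
By Lemma \ref{lem:weil}, the terms $\Sigma_{k\ell,0}$ and $e_k$ contribute to the bound in Lemma \ref{lem:ET} a function whose mean is
\[
\ll\frac1{H\cL}\Big(1+\sum_{k=1}^K\frac{\sqrt{Kk}}k\Big)+\frac{\log K}{K^2}\ll\frac\ell\cL+\frac1K\ll\frac1K.
\]
For the other terms, we use $\min\{1,\sum y_k\}\le\sum y_k^{2/3}$ for $y_k\ge0$. Proposition \ref{prop:far} then gives
\[
\Big\langle\min\Big\{1,\sum_{|k|\le K}\frac{|\mathcal F_{k\ell}|}{(1+|k|)H\cL}\Big\}\Big\rangle\ll K^{1/3}(K^{-6}K^2)^{1/3}=\frac1K.\qedhere
\]
\end{proof}

\section{Proofs of Theorems \ref{thm:main}, \ref{thm:iff} and \ref{thm:fixed}}\label{sec:proofs}
\subsection*{Proof of Theorem \ref{thm:main}}
Let $K$ be the integer part of
\[
\min\bigg\{\ell^{1/3},\ \frac\cL{100\ell},\ \frac1{(\sigma-\frac12)\ell},\ \Big(\frac{N_\pi(T)}{N_\pi(\sigma,T)}\Big)^{1/6}\bigg\}.
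\]
If $K<K_0$, the theorem is trivial. Otherwise \eqref{K} holds and $\frac12+\delta\ge\sigma$, so Proposition \ref{prop:equi} applies. Integrating the mass of each zero over $t$ and using \eqref{count}, we find for any $\mathcal A\subset\cZ$ that
\begin{equation}\label{unfold}
\frac{\#\mathcal A}{N_\pi(T)}\ge\langle\nu_t(\mathcal A)\rangle-O(1/\cL),\qquad\big\langle\nu_t(\{\rho:|\gamma-t|>HK^{1/3}\})\big\rangle\ll\frac1K.
\end{equation}
By \eqref{M}, with probability $1-O(1/K)$ we have $t\in\cI$ and $M(t)\le K^{1/2}$. Take such a $t$, and a zero $\rho\in\cZ_0$ with $|\gamma-t|\le HK^{1/3}$. Then $z=\rho-\frac12-it$ satisfies $|z|\le2K^{-5/3}$, and Schwarz's lemma gives
\begin{equation}\label{freeze}
\big|X^{\beta-\frac12}Z(\rho)-X^{-i(\gamma-t)}Z_t(0)\big|=|Z_t(z)-Z_t(0)|\le3|z|M(t)\le6/K.
\end{equation}
Given $\lambda$, put $\lambda'=\min\{\lambda e^{2/K},\lambda e^{-2/K}\}-6/K$. Then $\Phi(\lambda')=\Phi(\lambda)+O(1/K)$. Let $I_t$ be the arc of angles $\phi$ with $\Re(e^{-i\phi}Z_t(0))<\lambda'$. If $(\gamma-t)\ell\in I_t$, then \eqref{freeze} and $|\beta-\frac12|\ell\le2/K$ imply that $\Re Z(\rho)<\lambda$. By \eqref{unfold} and Propositions \ref{prop:primes} and \ref{prop:equi},
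\begin{equation}\label{lower}
\frac{\#\{\rho\in\cZ:\Re Z(\rho)<\lambda\}}{N_\pi(T)}\ge\E\frac{|I_t|}{2\pi}-\langle\min\{1,D\}\rangle-O\Big(\frac1K\Big)\ge\Phi(\lambda)-O\Big(\frac1K\Big).
\end{equation}
The same argument for $-Z$ shows that $\Re Z(\rho)>\lambda$ for a proportion at least $1-\Phi(\lambda)-O(1/K)$ of the zeros. So the left-hand side of \eqref{lower} equals $\Phi(\lambda)+O(1/K)$, uniformly in $\lambda$. By Lemma \ref{lem:ef}, on $\cZ$ we have $\widetilde\cQ_\pi=\Re Z+O(1/K)$ and $\cQ_\pi-\widetilde\cQ_\pi\ll\cL/(X^2\sqrt\ell)$. Both assertions follow. \qed

\subsection*{Proof of Theorem \ref{thm:iff}}
To deduce (2) from (1), take $\sigma=\frac12+(\ell\cL)^{-1/2}$ in \eqref{main}.

Assume (2). By Lemma \ref{lem:ef}, the difference $\cQ_\pi-\widetilde\cQ_\pi$ is positive and $\asymp\cL/(X^2\sqrt\ell)$ on $\cZ$. If this quantity tends to $0$, then $\Delta_\pi\to0$. If not, then $P_\pi(X,T;0)\le\Phi(-a)+o(1)$ along a subsequence, for some $a>0$. This proves the last assertion of the theorem. It also gives (3), on choosing $V_j$ increasing to infinity with $T^{\alpha_jm}\ge\log T$ for $T\ge V_j$. Clearly (3) implies (4).

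Assume (4). Since the $T_j\ge V_j$ are arbitrary, $\varepsilon_j=\limsup_{T\to\infty}\Delta_\pi(T^{\alpha_jm},T)$ tends to $0$. Fix $A\ge1$ and $j$ with $\alpha_jm\le\frac14$, and let $X=T^{\alpha_jm}$. For $|t-\gamma|\le\frac12$ we have $|Z(\rho)|\le X^{\frac12-\beta}M(t)$. Squaring, integrating over $t$, and using \eqref{count} and \eqref{M}, we get
\[
\sum_{\rho\in\cZ,\ \beta\ge\frac12+A/\ell}|Z(\rho)|^2\ll e^{-2A}N_\pi(T).
\]
All but $O(e^{-A}N_\pi(T))$ of these zeros therefore satisfy $|Z(\rho)|\le e^{-A/2}$, and so $|\cQ_\pi|\le e^{-A/2}+o(1)$ by Lemma \ref{lem:ef}. Comparing with the Gaussian measure of this interval gives
\[
\limsup_{T\to\infty}\frac{N_\pi(\frac12+A/(\alpha_jm\cL),\,T)}{N_\pi(T)}\le2\varepsilon_j+O(e^{-A/2}).
\]
Taking $j$ and $A$ large proves (1). \qed

\subsection*{Proof of Theorem \ref{thm:fixed}}
Apply Theorem \ref{thm:main} with $X=T^{\alpha m}$. Under RH, let $\sigma$ decrease to $\frac12$. For $m\le2$, take $\sigma=\frac12+6\log(1/\alpha)/(A_\pi\cL)$ and use \eqref{density} with $B_\pi=1$. \qed

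\section{Equidistribution of Signs: Proof of Theorem \ref{thm:sign}}\label{sec:sign}
We first show that the sum over primes is rarely close to zero.

\begin{lemma}\label{lem:atom}
Fix $0<\alpha<1/(2m)$ and let $X=T^{\alpha m}$. Then $\lim_{\tau\to0}\limsup_{T\to\infty}\PP(|Z_t(0)|\le\tau)=0$.
\end{lemma}
\begin{proof}
Fix a large integer $R$ and a number $a\in(\alpha m,\frac12)$. Let $f_t(h)=Z_t(ih)$, and let $g_t(h)$ be its truncation to $n\le T^a$. By \eqref{MV} and \eqref{var}, uniformly for $h\in[0,R]$, we have $\E|f_t(h)-g_t(h)|^2=o(1)$ and $\E|g_t(h)|^2=2+o(1)$.

The product $g_t(h)g_t(h')$ is a Dirichlet polynomial of length $o(T)$. By \eqref{MV}, replacing $n^{-it}$ with $\chi(n)$ changes its mean square by a factor $1+o(1)$. Independence over the primes, \eqref{bp} and \eqref{var} then give
\[
\E|g_t(h)g_t(h')|^2=4+\Big(\frac{32}{16+(h-h')^2}\Big)^2+o(1)\qquad(h,h'\in[0,R]).
\]
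So $R^{-1}\int_0^R|g_t(h)|^2\diff h$ has mean $2+o(1)$ and variance $O(1/R)+o(1)$. For large $T$, Chebyshev's inequality shows that $\max_{[0,R]}|f_t|\ge1$ with probability $1-O(1/R)$. By \eqref{M} at $t,t+1,\dots,t+R$, with probability $1-O(1/R)$ we also have $|f_t|\le R$ on the rectangle $-\frac12<\Re h<R+\frac12$, $|\Im h|<\frac12$.

By Montel's theorem, the holomorphic functions on this rectangle with these two properties form a compact family. Each member has finitely many zeros in $[0,R]$. Hence the measure of $\{h\in[0,R]:|f(h)|\le\tau\}$ tends to $0$ with $\tau$, uniformly over the family. Since $|f_t(h)|=|Z_{t+h}(0)|$ for real $h$, averaging over $h\in[0,R]$ shows that the limit in the lemma is $O(1/R)$. Now let $R\to\infty$.
\end{proof}

\subsection*{Proof of Theorem \ref{thm:sign}}
Fix an integer $K\ge K_0$. Construct $\nu_t$ and $D(t)$ as in Section \ref{sec:zeros} with $e^{K^3}$ in place of $X$, so that $H=K^{-2}$ and $\delta=K^{-4}$. By Hypothesis C$_\pi$, Proposition \ref{prop:equi} applies for large $T$. Thus $D(t)\le K^{-1/2}$ for all $t\in\cI$ outside a set of measure $O(TK^{-1/2})$. For such $t$, the measure $\nu_t$ has total mass $1+O(K^{-1/2})$, and the zeros with ordinates in any interval of length $K^{-4}$ have mass $O(K^{-1/2})$. For integers $k\ne0$ and large $T$, it follows that
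\[
\int_0^1\Big|\int T^{i\alpha mk\gamma}\diff\nu_t(\rho)\Big|^2\diff\alpha\ll\iint\min\Big\{1,\frac1{\cL|\gamma-\gamma'|}\Big\}\diff\nu_t(\rho)\diff\nu_t(\rho')\ll K^{-1/2}.
\]
Define $D_\alpha(t)$ in the same way as $D(t)$, with this $\nu_t$ but with the angles $(\gamma-t)\alpha m\cL$. Put $\mathcal E(\alpha)=\langle\min\{1,D_\alpha\}\rangle$. Lemma \ref{lem:ET} with all $x_j=0$, and Cauchy--Schwarz, give
\begin{equation}\label{Ealpha}
\int_0^1\mathcal E(\alpha)\diff\alpha\ll K^{-1/4}\log K.
\end{equation}

Now fix $0<\alpha<1/(2m)$ and let $X=T^{\alpha m}$. Estimates \eqref{unfold} and \eqref{freeze} remain valid, since their proofs did not use the relation between $H$ and $X$. By Lemma \ref{lem:ef}, we have $\cQ_\pi=\Re Z+O_\alpha(\cL^{-1/2})$ on $\cZ$. By Hypothesis C$_\pi$, all but $o(N_\pi(T))$ zeros satisfy $X^{\beta-\frac12}\le\cL^{1/4}$. For these zeros, in the setting of \eqref{freeze}, $\cQ_\pi$ has the sign of $\Re(X^{-i(\gamma-t)}Z_t(0))$ whenever the latter exceeds $7/K$ in modulus. If $|Z_t(0)|>K^{-1/2}$, each of the arcs on which $\pm\Re(e^{-i\phi}Z_t(0))>7/K$ has length $\pi-O(K^{-1/2})$. Arguing as in \eqref{lower} for both signs, we obtain
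\[
\Big|P_\pi(X,T;0)-\frac12\Big|\le\mathcal E(\alpha)+\PP\big(|Z_t(0)|\le K^{-1/2}\big)+O(K^{-1/2})+o(1).
\]
Integrate over $\alpha$ and let $T\to\infty$, using \eqref{Ealpha} and Fatou's lemma for bounded functions. Then let $K\to\infty$, using Lemma \ref{lem:atom} and dominated convergence. This proves the first assertion.

Under RH we have $X^{\beta-\frac12}=1$, so the argument applies at every threshold $\lambda$. Moving the threshold by $7/K$ now changes the length of the arc by $O(K^{-1/4})$. Hence
\[
\int_0^{1/(2m)}\sup_\lambda\big|P_\pi(T^{\alpha m},T;\lambda)-\PP(|Z_t(0)|\cos\theta<\lambda)\big|\diff\alpha\to0.
\]
Pass to a subsequence along which the integrand tends to $0$ for almost every $\alpha$. For such $\alpha$, \eqref{M} and Lemma \ref{lem:atom} show that every limiting distribution is that of $r\cos\theta$, with $r$ independent of $\theta$ and almost surely positive. Such a distribution has an even density. \qed

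\end{document}
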